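\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hIO}{\widehat{I\Omega}{}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Th}{\mathsf{M}_\tau}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
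\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Differential Anderson Dual to Twisted $\Spinc$-Bordism\\
and the Twisted Anomaly Map via Periods and Index Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Li showed that geometric cycles and their characters give differential
extensions of twisted $\Spinc$-bordism and of its Anderson dual, and that
eta-invariants define an anomaly map from differential twisted $K$-theory to the
latter. We give a more elementary proof of these results, for arbitrary degree-$3$
twists. The topological class of a character is read off from its periods on closed
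manifolds and on $\Z/l$-manifolds, which replaces the comparison through Picard
groupoids. The anomaly of an infinite rank gerbe module is computed from an index
bundle built with the spinor module of the cycle, and its well-definedness follows
from one boundary formula.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main results of Han and Li~\cite{HL}. They
concern a manifold $X$ with a degree-$3$ differential twist $\htau$, or equivalently a
bundle gerbe $\hG$ with connection and curving. The results provide a cycle model for
differential twisted $\Spinc$-bordism, a character model for its Anderson dual, and a
homomorphism into the character model from differential twisted $K$-theory.

\subsection{Background}

Freed and Hopkins~\cite{FH} conjecture that Anderson duals of bordism theories
classify deformation classes of reflection-positive invertible field theories. With
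this in mind, Yamashita and Yonekura~\cite{YY} described these duals by pairs
$(\omega,h)$. Here $h$ is an $\RZ$-valued function of closed manifolds with
geometric structure, whose value on a boundary is the integral of the form $\omega$.
Such pairs generalize the differential characters of Cheeger and Simons~\cite{CS}.
Yamashita extended the construction to other homology theories~\cite{Y2} and
obtained a map into it from differential $K$-theory~\cite{Y1}. In the program of
Stolz and Teichner~\cite{ST}, this map can be read as assigning an anomaly to a
supersymmetric field theory. Han and Li established the twisted versions, starting
from Wang's twisted $\Spinc$-bordism~\cite{Wang}.

Their proof has three substantial steps. The twisted Chern--Weil map is shown to be a
real isomorphism by comparing two spectral sequences \cite[Prop.~3.12]{HL}.
Characters are then compared with the Anderson dual \cite[Props.~3.19, 3.20]{HL}.
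Following \cite{YY,Y2}, this uses the Hopkins--Singer description of the Anderson dual
by functors of Picard groupoids~\cite{HS}, the classification of such groupoids by
$k$-invariants, and an auxiliary spectrum made from a connected cover. Finally, the
anomaly map is defined by choosing, over each cycle, a finite rank representative
of a class in an infinite rank model of differential twisted $K$-theory
\cite[\S4.3]{HL}.

\subsection{Main Results}

We drop the superscript $\Spinc$ and write $\hO_*$ and $\hIO^*$ for the cycle model
and the character model. Their definitions are those of \cite{HL} and are recalled
below. We prove the following statement, which comprises Theorems 3.6, 3.14, 4.7 and
Proposition 4.12 of \cite{HL}.

\begin{thm}[Han--Li]\label{thm:main}
On manifolds of finite CW type with an arbitrary differential twist, the following
hold in all degrees.
\begin{enumerate}[label=\textup{(\Alph*)}]
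\item $\hO_*$ is a differential extension of twisted $\Spinc$-bordism.
\item $\hIO^*$ is a differential extension of the Anderson dual to twisted
$\Spinc$-bordism.
\item Both models agree with their versions defined by gerbe modules, and reduced
eta-invariants define a homomorphism
\[
\widehat\Phi_{\hG}\colon \widehat K^0(X,\hG^{-1})\longrightarrow \hIO^{2k}(X,\hG)
\]
such that $\widehat\Phi_{\hG}(x)$ has curvature $\{R_K(x)\otimes\hA e^\zeta\}^{(2k)}$.
\end{enumerate}
\end{thm}

Each of the three steps above is replaced by a direct argument.
\begin{itemize}
\item The real isomorphism is proved by cutting a cycle in two and applying
Mayer--Vietoris induction.
\item The topological class of a character $(\omega,h)$ is given by a formula. If the
boundary of $W$ consists of $l$ copies of $M$, put
\begin{equation}\label{eq:intro}
\chi(W,M)=\frac1l\int_W\omega-h(M)\ \in\ \QZ .
\end{equation}
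These numbers, together with the integer periods of $\omega$, determine a class in
the Anderson dual. The only property of Anderson duality needed for this is the
universal coefficient sequence. No choices enter the class, so it is natural in
$(X,\htau)$.
\item Over a cycle, copies of the dual spinor module can be used to make any
Fredholm map of gerbe modules surjective. The kernel is then a finite rank
module. One boundary formula shows that the resulting eta-invariant is independent of
the choices, respects bordism, and respects changes of connection. No comparison
between finite and infinite rank models of twisted $K$-theory is needed.
\end{itemize}

The underlying devices are classical. The description of cohomology classes by $\Z$-
and $\QZ$-periods is due to Sullivan and Morgan--Sullivan~\cite{MoS}; see
Freed~\cite{Fr} for its use in index theory and \cite[App.~B]{FMS} for Anderson
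duality as a form of Pontryagin duality. The closest precedent for our proof of (B)
is the work of Simons and Sullivan~\cite{SS}, who treat characters for untwisted
$K$-theory by periods like \eqref{eq:intro}; Su~\cite{Su} treats $KO$-theory. For
ordinary homology, an analogue of our map $\theta$ appears in~\cite{FC}. The
Mayer--Vietoris induction is that of~\cite{BT}, and the index bundle is that of
Atiyah and J\"anich \cite[Appendix]{At}. Fredholm maps of gerbe modules occur in
\cite{BCMMS,MS}, and spinor gerbe modules in~\cite{MuS}. For the untwisted eta formula
see \cite{FL,Y1}, and for twisted $K$-characters see~\cite{FB}. Our contribution is
the proof assembled from these devices.

The external inputs are the Pontryagin--Thom construction, the real
$\Spinc$-bordism of a point, de Rham's theorem, the universal coefficient sequence
and the Atiyah--Patodi--Singer theorem. All five are also inputs of \cite{HL}. No
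result of \cite{HL,YY,Y1,Y2} is used. The multiplication and pushforward operations
of \cite[\S\S3.5--3.6]{HL} are further constructions on the models and are not
discussed here.

\medskip
Section~\ref{sec:review} recalls the topological theories and the axioms for a
differential extension. Section~\ref{sec:models} proves (A) and (B), and
Section~\ref{sec:gerbe} proves (C).

\section{Twisted theories and their differential extensions}\label{sec:review}

Throughout, $X$ is a manifold without boundary, homotopy equivalent to a finite CW
complex. \v Cech data are taken up to refinement of the cover. Curvatures are
normalized by the factor $1/2\pi\ii$.

\subsection{Review of twisted bordism and Anderson duality}\label{sec:top}

Let $\tau\colon X\to K(\Z,3)$ be a twist. A \emph{twisted $\Spinc$-manifold} over $X$
is a compact oriented manifold $M$ with a map $f\colon M\to X$ and a homotopy
$\tau\circ f\simeq W_3(TM)$. Equivalently, the stable tangent map of $M$ is lifted to
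the homotopy fiber product $X\times_{K(\Z,3)}B\SO$. Write $\Omega_n(X,\tau)$ for the
bordism groups. Let $\Th$ be the Thom spectrum of the negative of the universal
bundle over this fiber product; it is denoted $P_\tau(MT\Spinc)/X$ in \cite{HL}. We use
the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:PT} A map from a cube to a Thom space of $\Th$ can be made transverse
to the zero section, relative to faces on which it is transverse already. The
inverse image of the zero section is a twisted $\Spinc$-manifold, and this induces
$\pi_n\Th\cong\Omega_n(X,\tau)$; see \cite[Ch.~II]{Stong} and \cite[Thm.~4.4]{Wang}. In
particular $\Omega_*$ is a homology theory of spaces over $K(\Z,3)$. As in any bordism
theory, the Mayer--Vietoris boundary sends a cycle to a separating hypersurface.

\item\label{F:pt} The groups $\Omega^{\Spinc}_n(\pt)$ are finitely generated, and
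characteristic numbers identify $\Hom(\Omega^{\Spinc}_\bullet(\pt),\R)$ with
\[
N^\bullet=\R[\zeta,p_1,p_2,\dots],\qquad |\zeta|=2,\quad |p_i|=4i,
\]
where $\zeta$ is half the first Chern class of the determinant line
\cite[Ch.~XI]{Stong}. By induction over cells, each $\Omega_n(X,\tau)$ is finitely
generated.

\item\label{F:UCT} Let $I_\Z$ be the Anderson dual of the sphere. For every spectrum
$E$ there is a natural exact sequence \cite[App.~B]{HS}
\[
0\to\Ext(\pi_{n-1}E,\Z)\to[E,\Sigma^nI_\Z]\to\Hom(\pi_nE,\Z)\to0 .
\]
In particular $\pi_0I_\Z=\Z$ and $\pi_{-1}I_\Z=0$, and the surjection records the
effect of a map on $\pi_n$.
\end{enumerate}
The Anderson dual to twisted $\Spinc$-bordism is
$I\Omega^n(X,\tau):=[\Th,\Sigma^nI_\Z]$.

\subsection{Differential twists and differential extensions}

A \emph{differential twist} $\htau$ refining $\tau$ is a \v Cech--Deligne cocycle
$(\epsilon_{ijk},A_{ij},B_i)$ with $\epsilon$ representing $\tau$. Thus
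\[
\delta\epsilon=1,\qquad \delta A=\tfrac1{2\pi\ii}\,d\log\epsilon,\qquad \delta B=dA .
\]
Its curvature is the closed $3$-form $H=dB_i$. A morphism
$(X,\htau)\to(X',\htau')$ is a smooth map together with a cochain $(c_{ij},\mu_i)$
such that the pullback of $\htau'$ equals
$(\epsilon\,\delta c,\ A+\frac1{2\pi\ii}d\log c+\delta\mu,\ B+d\mu)$. In particular
$H'$ pulls back to $H$.

\begin{defi}[{\cite[Defs.~2.2, 2.3]{HL}, after \cite{BS,BN,Y2}}]\label{def:ext}
A differential extension of a twisted cohomology theory $k^*$ consists of
contravariant functors of $(X,\htau)$, namely graded groups $\widehat k^*$ and real
cochain complexes $(\M^*,d_\M)$, and of natural homomorphisms
\[
\ch'\colon k^n\to H^n(\M^*),\quad R\colon\widehat k^n\to\M^n_{\mathrm{clo}},\quad
I\colon\widehat k^n\to k^n,\quad a\colon\M^{n-1}/\im d_\M\to\widehat k^n,
\]
subject to three conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
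\item $\ch'\otimes\R$ is an isomorphism;
\item $R\circ a=d_\M$, and $R(y)$ represents $\ch'(I(y))$ for all $y$;
\item the sequence
$k^{n-1}\xrightarrow{\ch'}\M^{n-1}/\im d_\M\xrightarrow{a}\widehat k^n
\xrightarrow{I}k^n\to0$ is exact.
\end{enumerate}
For a twisted homology theory, one uses covariant functors and chain complexes, and
replaces $n-1$ by $n+1$.
\end{defi}

\section{The cycle model and the character model}\label{sec:models}

We first recall the geometric chains of \cite{HL} and their Chern--Weil currents.
Section~\ref{sec:cycle} then treats the cycle model, and Section~\ref{sec:char} the
character model.

\subsection{Geometric chains and the twisted Chern--Weil map}

Let $M$ be an oriented Riemannian $n$-manifold with a smooth map $f\colon M\to X$.
Let $g_{ij}$ be the transition functions of local oriented orthonormal frames. We omit
$f^*$ when pulling back the twist. A \emph{differential twisted $\Spinc$-structure} on
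$M$ consists of lifts $\widetilde g_{ij}$ of $g_{ij}$ to $\Spinc(n)$ and local real
$1$-forms $\lambda_i$ with
\begin{equation}\label{eq:structure}
\widetilde g_{ij}\widetilde g_{jk}=\epsilon_{ijk}\widetilde g_{ik},\qquad
\lambda_j-\lambda_i=\tfrac1{2\pi\ii}
\bigl(\widetilde g_{ij}^{\,-1}d\widetilde g_{ij}\bigr)_{\mathfrak u(1)}-A_{ij}.
\end{equation}
Isomorphisms are local $\Spinc(n)$-valued gauge transformations covering changes of
frame. This is \cite[Def.~3.5]{HL}, with the $\mathrm U(1)$-valued part of the
$1$-simplex used there absorbed into the lifts. The central component of the
Maurer--Cartan form is closed, so
\[
\kappa:=d\lambda_i+B_i
\]
is a global $2$-form on $M$, and $d\kappa=H$. A morphism of twists replaces
$(\widetilde g,\lambda)$ by $(\widetilde gc,\lambda-\mu)$ and preserves $\kappa$.

A \emph{geometric chain} is a compact $M$ with such a structure, all data being
constant along a collar of the boundary. Chains can be glued along boundary components.
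The opposite chain $-M$ is defined so that
$\partial([0,1]\times M)=M\sqcup-M$ for closed $M$. A \emph{refinement} of a twisted
$\Spinc$-manifold $W$ is a geometric chain whose underlying twisted manifold is
identified with $W$.

Refinements exist, and \emph{any refinement of $\partial W$ extends over $W$}. Indeed,
we may extend the metric and smooth the map relative to the boundary. Extensions of
the lifts $\widetilde g$ and extensions of the homotopy $\tau f\simeq W_3$ are obstructed
by the same class in $H^3(W,\partial W;\Z)$, and their equivalence classes form the same
torsor over $H^2(W,\partial W;\Z)$. Finally, the right side of the equation for
$\lambda$ is a \v Cech cocycle of $1$-forms, so a partition of unity gives a solution
extending the one on the collar.

Put
\[
\M^*(X)=\Omega^*(X)\otimes N^\bullet,\qquad D_H=d+H\wedge\partial_\zeta ,
\]
graded by total degree. Let $\M_n(X)$ be the continuous dual of $\M^n(X)$, with the
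transposed differential $\partial_H$. By \ref{F:pt}, its elements are compactly supported
currents with coefficients in $\Omega^{\Spinc}_\bullet(\pt)\otimes\R$. If
$\mathbb{CP}^1$ has the $\Spinc$-structure with $\int\zeta=1$, Taylor's formula gives
$q(\mathbb{CP}^1\times Y)=(\partial_\zeta q)(Y)$ for $q\in N^\bullet$. Hence
$\partial_H=\partial+H\wedge(\mathbb{CP}^1\times-)$, which is the differential of
\cite{HL}.

An $n$-dimensional geometric chain $M$ defines a current $\cw(M)\in\M_n(X)$ by
\[
\langle\cw(M),\alpha\otimes p_J\zeta^m\rangle
=\int_Mf^*\alpha\wedge p_J(M)\wedge\kappa^m ,
\]
where $p_J(M)$ is a monomial in the Pontryagin forms of the Levi-Civita connection.
(Nothing in this section changes if all metric connections are allowed.) Stokes'
theorem and $d\kappa=H$ give
\begin{equation}\label{eq:stokes}
\partial_H\cw(W)=\cw(\partial W).
\end{equation}
Moreover $\cw$ is additive under gluing, changes sign with the orientation, and vanishes
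on cylinders $[0,1]\times M$. Since refinements extend over bordisms,
\eqref{eq:stokes} shows that $\cw$ induces a natural homomorphism
\[
\ch'\colon\Omega_n(X,\tau)\longrightarrow H_n(\M_*(X)).
\]

\subsection{Differential twisted \texorpdfstring{$\Spinc$}{Spin-c}-bordism}
\label{sec:cycle}

\begin{defi}
The group $\hO_{n-1}(X,\htau)$ consists of pairs $(M,\phi)$, with $M$ a closed geometric
$(n-1)$-chain and $\phi\in\M_n(X)/\im\partial_H$, modulo the additive equivalence
relation generated by isomorphism and by
$(\partial W,0)\sim(\emptyset,-\cw(W))$. Its structure maps are
\[
R[M,\phi]=\cw(M)-\partial_H\phi,\qquad I[M,\phi]=[M],\qquad a(\phi)=[\emptyset,-\phi].
\]
\end{defi}

\begin{thm}\label{thm:A}
$(\hO_*,\M_*,\ch',R,I,a)$ is a differential extension of twisted $\Spinc$-bordism.
\end{thm}

The only point that is not formal is condition (i). We prove it together with its dual.

\begin{prop}\label{prop:real}
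The map $\ch'\otimes\R$ is an isomorphism. So is the period map
\begin{equation}\label{eq:periods}
H^n(\M^*(X))\longrightarrow\Hom(\Omega_n(X,\tau),\R),\qquad
[\omega]\longmapsto\langle\ch'(-),\omega\rangle .
\end{equation}
\end{prop}

\begin{proof}
We first note two properties of any open set $U\subset X$:
\begin{enumerate}[label=(\alph*)]
\item the pairing identifies $H^n(\M^*(U))$ with the linear dual of $H_n(\M_*(U))$;
\item if $U$ is contractible, then $\M_*(\pt)\to\M_*(U)$ is a quasi-isomorphism.
\end{enumerate}
For $H=0$ they follow from de Rham's theorem that forms compute real cohomology and
compactly supported currents compute real homology~\cite{dR}. In general, filter the
complexes by the degree of the coefficients. The filtration is finite in each total
degree, and $H$ disappears from the associated graded complexes. The five lemma
therefore gives (a) and (b).

By \ref{F:pt}, $\ch'\otimes\R$ is an isomorphism for a point. By (b) and homotopy
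invariance of bordism, it is an isomorphism for contractible $U$.

For open sets $U_1,U_2$, both sides have Mayer--Vietoris sequences; for currents this
follows from a partition of unity. Cut a cycle $M$ over $U_1\cup U_2$ along a
hypersurface $\Sigma$ into pieces $M_1$ over $U_1$ and $M_2$ over $U_2$. Refine first
$\Sigma$ and then the two pieces. Then
\[
\cw(M)=\cw(M_1)+\cw(M_2),\qquad \partial_H\cw(M_1)=\cw(\Sigma),
\]
which says that $\ch'$ commutes with the connecting homomorphisms. By the five lemma and
induction on the number of sets in the cover, $\ch'\otimes\R$ is an isomorphism for every
open set with a finite good cover. The manifold $X$ is an increasing union of such sets.
Both sides commute with increasing unions, since chains and currents have compact
support. This proves the first assertion, and (a) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
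We claim that $[M,\phi]=[M',\phi']$ if and only if there is a geometric chain $W$ with
\begin{equation}\label{eq:relation}
\partial W\cong M\sqcup-M',\qquad \phi-\phi'=\cw(W)\mod\im\partial_H .
\end{equation}
Cylinders, orientation reversal and gluing show that \eqref{eq:relation} is an equivalence
relation. It is additive and contains the defining relations. It also follows from them,
because the cylinder gives $[M',0]+[-M',0]=0$. This proves the claim, and shows that
inverses exist.

By \eqref{eq:stokes} and \eqref{eq:relation}, the maps $R$ and $I$ are well defined.
Naturality and condition (ii) are immediate, and (i) is Proposition~\ref{prop:real}.
For (iii), $I$ is onto because refinements exist. If $I[M,\phi]=0$, then $M$ bounds a
geometric chain $W$, and $[M,\phi]=a(\cw(W)-\phi)$; conversely $I\circ a=0$. Finally,
\eqref{eq:relation} with $M=M'=\emptyset$ says that $\ker a=\im\ch'$.
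\end{proof}

\subsection{The differential Anderson dual}\label{sec:char}

\begin{defi}
The group $\hIO^n(X,\htau)$ consists of the \emph{characters} $(\omega,h)$, where
$\omega\in\M^n(X)$ is $D_H$-closed and $h\colon\hO_{n-1}(X,\htau)\to\RZ$ is a homomorphism
with
\[
h(a(\phi))=\langle\phi,\omega\rangle\mod\Z\qquad\text{for all }\phi .
\]
We set $R_{I\Omega}(\omega,h)=\omega$ and
$a_{I\Omega}(\alpha)=\bigl(D_H\alpha,\ \langle R(-),\alpha\rangle\bmod\Z\bigr)$. For
$v\in I\Omega^n(X,\tau)$, the class $\ch'_{I\Omega}(v)$ is the one that corresponds under
\eqref{eq:periods} to $v_*\colon\Omega_n(X,\tau)\to\Z$.
\end{defi}

\begin{thm}\label{thm:B}
There is a natural homomorphism $I_{I\Omega}\colon\hIO^n(X,\htau)\to I\Omega^n(X,\tau)$ for
which $(\hIO^*,\M^*,\ch'_{I\Omega},R_{I\Omega},I_{I\Omega},a_{I\Omega})$ is a differential
extension of $I\Omega^*$. In particular, there is a natural isomorphism
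\[
\hIO^n(X,\htau)/\im a_{I\Omega}\cong I\Omega^n(X,\tau).
\]
\end{thm}

We first describe the Anderson dual by periods. We then construct the cycles on which
the periods of a character are taken, and finally check the axioms.

\subsubsection{Periods of a class in the Anderson dual}

For $l\ge1$, let $P_l$ be the Moore spectrum $\Sigma^{n-2}(S^1\cup_lD^2)$, with the disc
attached by $z\mapsto z^l$. Its cells have dimensions $n-1$ and $n$. Let $P_{lm}\to P_l$
be the identity on $S^1$ and the cone on $z\mapsto z^m$ on the disc. For a spectrum $E$, put
$\pi_n(E;\QZ)=\varinjlim_l\,[P_l,E]$. The cell structure gives exact sequences
\[
0\to\pi_nE/l\to[P_l,E]\to\{y\in\pi_{n-1}E: ly=0\}\to0 .
\]
The passage from $l$ to $lm$ is multiplication by $m$ on the left and inclusion on the
right. In the limit,
\begin{equation}\label{eq:bockstein}
0\to\pi_nE\otimes\QZ\xrightarrow{\ j\ }\pi_n(E;\QZ)\xrightarrow{\ \beta\ }
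\Tors\pi_{n-1}E\to0 .
\end{equation}
A \emph{period pair} for $E$ is a pair of homomorphisms
\[
\nu\colon\pi_nE\to\Z,\qquad\chi\colon\pi_n(E;\QZ)\to\QZ,\qquad
\text{with }\ \chi(j(y\otimes r))=\nu(y)\,r .
\]
By \ref{F:UCT} and \eqref{eq:bockstein}, $j$ identifies $\pi_n(\Sigma^nI_\Z;\QZ)$ with
$\QZ$. Composition with a map $v\colon E\to\Sigma^nI_\Z$ therefore defines a period pair
$(\nu_v,\chi_v)$, additively in $v$ and naturally in $E$.

\begin{lem}\label{lem:duality}
If $\pi_{n-1}E$ is finitely generated, then $v\mapsto(\nu_v,\chi_v)$ is an isomorphism from
$[E,\Sigma^nI_\Z]$ onto the group of period pairs.
\end{lem}

\begin{proof}
By \ref{F:UCT}, every $\nu$ is of the form $\nu_v$. It therefore suffices to compare the
subgroups on which $\nu=0$. These are $\Ext(\pi_{n-1}E,\Z)$ and, by \eqref{eq:bockstein},
$\Hom(\Tors\pi_{n-1}E,\QZ)$. They are finite groups of the same order, so only injectivity
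has to be shown.

A nonzero $v\in\Ext(\pi_{n-1}E,\Z)$ has nonzero restriction to some cyclic summand
$\Z/l\subset\pi_{n-1}E$. This inclusion is induced by a map $g\colon P_l\to E$. By
naturality of \ref{F:UCT}, $v\circ g$ is nonzero in
$[P_l,\Sigma^nI_\Z]=\frac1l\Z/\Z\subset\QZ$. Thus $\chi_v(g)\ne0$.
\end{proof}

\subsubsection{Flat cycles from \texorpdfstring{$\Z/l$}{Z/l}-manifolds}

Now take $E=\Th$. For large $r$, an element of $[P_l,\Th]$ is represented by a pair
$(g,G)$ of maps into the $r$-th Thom space. Here $g$ is defined on $[0,1]^{n+r-1}$ and
sends the boundary to the base point. The map $G$ is a homotopy, relative to the boundary,
from the constant map to the $l$-fold concatenation of $g$ in the first coordinate.

Make $g$, and then $G$, transverse to the zero section. By \ref{F:PT}, the inverse images
are a closed twisted $\Spinc$-manifold $M$ of dimension $n-1$ and a twisted
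$\Spinc$-manifold $W$ whose boundary is $lM$, the disjoint union of $l$ copies of $M$.
Refine $M$, extend the resulting refinement of $lM$ over $W$, and set
\[
\theta(g,G)=\bigl[M,\tfrac1l\cw(W)\bigr]\in\hO_{n-1}(X,\htau).
\]

\begin{lem}\label{lem:theta}
This defines a natural homomorphism $\theta\colon\pi_n(\Th;\QZ)\to\hO_{n-1}(X,\htau)$, and
\[
R\circ\theta=0,\qquad I\circ\theta=\beta,\qquad
\theta\bigl(j(y\otimes\tfrac1l)\bigr)=-a\bigl(\tfrac1l\ch'(y)\bigr).
\]
\end{lem}

\begin{proof}
Let $(M,W)$ and $(M',W')$ arise from the same element of $[P_l,\Th]$, with any choices of
representatives and refinements. Choose a transverse homotopy between the representatives.
The homotopy of $g$ gives a bordism $C$ with $\partial C=M\sqcup-M'$, which we refine
relative to its boundary. The homotopy of $G$ gives, after rounding corners, a null-bordism
of the closed manifold obtained by gluing $W'$, $lC$ and $-W$. The Chern--Weil current of
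this closed manifold is therefore exact, that is,
\[
\tfrac1l\cw(W)-\tfrac1l\cw(W')=\cw(C)\mod\im\partial_H .
\]
By \eqref{eq:relation}, the two values of $\theta$ agree.

Addition in $[P_l,\Th]$ is concatenation in the second coordinate of the cube. It produces
disjoint unions, so $\theta$ is additive. Passing from $l$ to $lm$ replaces $(M,W)$ by
$(M,mW)$, which does not change $\theta$. A morphism $(X,\htau)\to(X',\htau')$ preserves
the inverse images and carries refinements to refinements, so $\theta$ is natural.

The first identity follows from $\partial_H\cw(W)=l\,\cw(M)$. The second holds because
$\beta(g,G)=[g]=[M]$. The third is the case in which $g$ is constant, so that
$M=\emptyset$ and $W$ represents $y$.
\end{proof}

\subsubsection{The topological class of a character}

For a character $(\omega,h)$, put
\begin{equation}\label{eq:pair}
\nu=\langle\ch'(-),\omega\rangle,\qquad\chi=-h\circ\theta .
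\end{equation}
The second formula is \eqref{eq:intro}. The values of $\nu$ are integers because
$a\circ\ch'=0$. The values of $\chi$ lie in $\QZ$ because its domain is a torsion group. By
the last identity of Lemma~\ref{lem:theta}, $(\nu,\chi)$ is a period pair. We define
$I_{I\Omega}(\omega,h)\in I\Omega^n(X,\tau)$ to be the class with these periods, which
exists and is unique by Lemma~\ref{lem:duality}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Characters are pulled back by pulling back $\omega$ and composing $h$ with the pushforward of
cycles. The map $I_{I\Omega}$ is natural because $\theta$ and $\ch'$ are, and naturality of
the other maps is clear. Condition (i) follows from \ref{F:UCT}, finite generation and
\eqref{eq:periods}. Condition (ii) holds by the definitions of $a_{I\Omega}$ and $\nu$.

For (iii), we begin with an observation. By Theorem~\ref{thm:A}, the characters with
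$\omega=0$ are exactly the pairs $(0,\psi\circ I)$ with
$\psi\in\Hom(\Omega_{n-1}(X,\tau),\RZ)$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:flat}
(0,\psi\circ I)\quad\text{has the period pair}\quad(0,-\psi\circ\beta).
\end{equation}

\emph{$I_{I\Omega}$ is onto.} Given a period pair $(\nu,\chi)$, use \eqref{eq:periods} to
choose a closed $\omega$ with periods $\nu$. Since $\nu$ is integral and $\ker a=\im\ch'$,
the rule $a(\phi)\mapsto\langle\phi,\omega\rangle\bmod\Z$ is well defined on $\im a$. As
$\RZ$ is divisible, it extends to a homomorphism $h$. Let $(\nu,\chi')$ be the period pair
of $(\omega,h)$. The difference $\chi'-\chi$ vanishes on $\im j$. By \eqref{eq:bockstein}
and divisibility, it equals $\psi\circ\beta$ for some
$\psi\colon\Omega_{n-1}(X,\tau)\to\RZ$. By \eqref{eq:flat}, the character
$(\omega,h+\psi\circ I)$ has the period pair $(\nu,\chi)$.

\emph{$\ker I_{I\Omega}=\im a_{I\Omega}$.} The periods of $a_{I\Omega}(\alpha)$ vanish,
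because its curvature is exact and $R\circ\theta=0$. Conversely, let $(\omega,h)$ have
vanishing periods. Then $\omega=D_H\alpha$ by \eqref{eq:periods}. After subtracting
$a_{I\Omega}(\alpha)$, the character has the form $(0,\psi\circ I)$. By \eqref{eq:flat},
$\psi$ vanishes on the torsion of the finitely generated group $\Omega_{n-1}(X,\tau)$, so it
lifts to a homomorphism to $\R$. By \eqref{eq:periods}, this lift is given by a closed
$\alpha'\in\M^{n-1}(X)$. Then $(0,\psi\circ I)=a_{I\Omega}(\alpha')$.

\emph{$\ker a_{I\Omega}=\im\ch'_{I\Omega}$.} By definition, $a_{I\Omega}(\alpha)=0$ if and
only if $\alpha$ is closed and has integer periods. By \ref{F:UCT} and \eqref{eq:periods},
these are the representatives of the classes in $\im\ch'_{I\Omega}$.
\end{proof}

\section{Gerbe modules and the twisted anomaly map}\label{sec:gerbe}

We first rewrite geometric chains in terms of spinor modules. We then reduce infinite rank
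modules to finite rank over each chain, and construct the anomaly map.

\subsection{Review of gerbe modules and spinor modules}

Local sections and trivializations over a good cover $\{U_i\}$ turn a bundle gerbe $\hG$
with connection and curving into a differential twist $\htau=(\epsilon,A,B)$. They turn a
$\hG^{w}$-module with connection, for $w=\pm1$, into the following data
\cite{BCMMS,MS}, which we call a \emph{module of weight $w$}. It consists of Hermitian or
Hilbert bundles $E_i\to U_i$ with unitary connections $\nabla_i$, and unitary isomorphisms
$u_{ij}\colon E_j\to E_i$, such that
\begin{equation}\label{eq:module}
u_{ij}u_{jk}=\epsilon_{ijk}^{\,w}u_{ik},\qquad
\nabla_j=u_{ij}^{-1}\nabla_iu_{ij}-2\pi\ii\,wA_{ij}.
\end{equation}
Passing to the dual reverses the weight. The tensor product of modules of opposite weights
is an ordinary bundle with connection, and so is the bundle of bounded maps between modules
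of equal weight. Sections of the latter are called \emph{module maps}. The
\emph{descended curvature}
\[
F=\tfrac1{2\pi\ii}\nabla_i^2+wB_i
\]
is a global $2$-form with values in $\End(E)$, and $\nabla F=wH$. Hence, for a finite rank
module $V$ of weight $-1$, the form $\ch(V)=\tr e^{F}$ is $(d+H)$-closed.

In the gerbe-theoretic models of \cite[\S4.2]{HL}, the structure \eqref{eq:structure} is
replaced by a \emph{spinor module}. This is a module $S$ of weight $1$ over $M$ with a parallel
$*$-isomorphism $\mathbb C\mathrm l^+(TM)\cong\End(S)$, where $\mathbb C\mathrm l^+$ is the
complex Clifford algebra in even dimensions and its even part in odd dimensions. The form
$\kappa$ is replaced by $\tr(F^S)/\operatorname{rank}S$. The boundary carries the restriction
of $S^+$ or of $S$, according as $\dim M$ is even or odd.

\begin{prop}\label{prop:spinor}
Differential twisted $\Spinc$-structures are equivalent to spinor modules, compatibly with
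boundaries and with $\kappa$. Hence $\hO_*(X,\htau)\cong\hO_*(X,\hG)$ and
$\hIO^*(X,\htau)\cong\hIO^*(X,\hG)$, compatibly with all structure maps.
\end{prop}

\begin{proof}
Let $\Delta_n$ be the spin representation, and let $\Gamma_i$ be the Levi-Civita connection
forms acting on it. Given $(\widetilde g,\lambda)$, set
\[
S_i=U_i\times\Delta_n,\qquad u_{ij}=\widetilde g_{ij},\qquad
\nabla_i=d+\Gamma_i+2\pi\ii\lambda_i .
\]
For these data, \eqref{eq:module} is exactly \eqref{eq:structure}. Conversely, a spinor module
has local unitary trivializations by $\Delta_n$ that respect the Clifford action. By Schur's
lemma, its transition functions lie in $\Spinc(n)$ and lift $g_{ij}$, and its connection forms
differ from $\Gamma_i$ by imaginary scalars. So it has the form above. Schur's lemma also
matches the isomorphisms on the two sides. The curvature of $\Gamma_i$ is traceless, so the
normalized trace of $F^S$ is $\kappa$. Boundaries correspond because $\Delta_{2k}^+$ restricts
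to $\Delta_{2k-1}$ and $\Delta_{2k+1}$ restricts to $\Delta_{2k}$.
\end{proof}

Let $V$ be a finite rank module of weight $-1$ over a geometric chain. Then $S\otimes V$ is an
ordinary Clifford module, with normalized twisting curvature $\kappa+F^V$. On a closed
odd-dimensional chain $M$, write
\[
\bar\eta(M,V)=\tfrac12\bigl(\eta(D)+\dim\ker D\bigr)\in\RZ
\]
for the reduced eta-invariant of its Dirac operator $D$. Reversing the orientation replaces $D$
by $-D$, so $\bar\eta(-M,V)=-\bar\eta(M,V)$. We fix the Clifford sign conventions so that the
index density is $\hA\,e^\kappa\ch(V)$. For an even-dimensional chain $W$, with $V$ constant
along the collar, the Atiyah--Patodi--Singer theorem~\cite{APS} then gives
\begin{equation}\label{eq:APS}
\bar\eta(\partial W,V)=\int_W\hA\,e^\kappa\,\ch(V)\mod\Z .
\end{equation}

\subsection{Fredholm pairs and index bundles}

For operator-valued forms, write $P\equiv P'$ if $P-P'$ takes trace class values and is smooth
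in the trace norm.

\begin{defi}
A \emph{Fredholm pair} $\E$ consists of two modules $E^\pm$ of weight $-1$ and an
$\equiv$-class of module maps $T\colon E^+\to E^-$ with
$T^*T\equiv1$, $TT^*\equiv1$ and $\nabla T\equiv0$.
\end{defi}

Two finite rank modules form a Fredholm pair, with $T=0$. So does a super $U_{\tr}$-module with
compatible connections, which is the kind of cocycle used in \cite{HL}; see \cite[\S4]{MS} for
the full definition. Indeed, the reductions of the structure groups to
$U_{\tr}=\{u\text{ unitary}:u\equiv1\}$ give local unitaries $T_i\colon E^+\to E^-$. The
compatibility of the reductions with the gerbe action gives $T_i\equiv T_j$ on overlaps. The
requirement that the two connections differ by a trace class form says that
$\nabla T_i\equiv0$. We obtain $T$ by patching the $T_i$ with a partition of unity.

For a Fredholm pair we have $F^-T-TF^+=\frac1{2\pi\ii}\nabla^2T\equiv0$. For any $Q\equiv T^*$
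we may therefore define
\begin{equation}\label{eq:ch}
\ch(\E)=\tr\bigl(e^{F^+}-Qe^{F^-}T\bigr)-\tr\bigl(e^{F^-}(1-TQ)\bigr).
\end{equation}
A trace class change of $T$ or of $Q$ changes the two traces by the same amount, by
cyclicity. Hence $\ch(\E)$ does not depend on the representatives. It is additive, and the
choice $Q=T^*$ shows that it is real. In finite rank, the choice $T=Q=0$ gives
$\ch(E^+)-\ch(E^-)$. For a super $U_{\tr}$-module, the local choice $T=T_i$, $Q=T_i^{-1}$ gives
the usual form $\tr(e^{F^+}-e^{F^-})$.

\begin{defi}
A \emph{reduction} of $\E$ consists of a representative $T$, a finite rank module $V^-$ of
weight $-1$, and a module map $s\colon V^-\to E^-$, such that
$\widetilde T=(T,s)\colon E^+\oplus V^-\to E^-$ is surjective.
\end{defi}

Given a reduction, put $Q=\widetilde T^*(\widetilde T\widetilde T^*)^{-1}$, so that
$\widetilde TQ=1$. Then $p=1-Q\widetilde T$ is a smooth orthogonal projection onto
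$V^+:=\ker\widetilde T$. It has finite rank because $T$ is Fredholm. Let $\nabla^{(1)}$ be the
direct sum connection on $E^+\oplus V^-$, and give $V^+$ the connection $p\nabla^{(1)}p$. The
isomorphism $(p,\widetilde T)\colon E^+\oplus V^-\cong V^+\oplus E^-$ provides a second
connection, not necessarily unitary,
\[
\nabla^{(0)}=p\nabla^{(1)}p+Q\nabla^{E^-}\widetilde T .
\]
The difference of the two is
\[
b:=\nabla^{(1)}-\nabla^{(0)}=p\nabla^{(1)}(1-p)-Q(\nabla\widetilde T)\equiv0 .
\]
With $F^{(t)}$ the descended curvature of $\nabla^{(t)}=\nabla^{(0)}+tb$, define the odd form
\[
\sigma=\operatorname{Re}\Bigl(\frac1{2\pi\ii}\int_0^1\tr\bigl(b\,e^{F^{(t)}}\bigr)\,dt\Bigr).
\]

\begin{lem}\label{lem:reduction}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that the base is compact and carries a module $L$ of weight $-1$ and finite
positive rank. Then every representative $T$ belongs to a reduction with $V^-=L^{\oplus m}$
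for some $m$. On a geometric chain, one may take $L=S^*$.
\item Every reduction satisfies
\begin{equation}\label{eq:transgression}
\ch(\E)=\ch(V^+)-\ch(V^-)+(d+H)\sigma .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) At each point the cokernel of $T$ is finite-dimensional. Hence some module map
$L^{\oplus m}\to E^-$ surjects onto it at that point. Surjectivity of $(T,s)$ is an open
condition, so the direct sum of finitely many such maps works everywhere.

(b) The Fredholm pair $(E^+\oplus V^-,E^-,\widetilde T)$ has Chern form $\ch(\E)+\ch(V^-)$.
We compute it from \eqref{eq:ch} with the right inverse $Q$. Since
$e^{F^{(0)}}=e^{F^{V^+}}p+Qe^{F^-}\widetilde T$, we find
\[
\ch(\E)+\ch(V^-)=\tr\bigl(e^{F^{(1)}}-Qe^{F^-}\widetilde T\bigr)
=\tr\bigl(e^{F^{(1)}}-e^{F^{(0)}}\bigr)+\ch(V^+).
\]
As $b$ is trace class and $\nabla^{(t)}F^{(t)}=-H$, we have
\[
2\pi\ii\,\frac d{dt}\tr\bigl(e^{F^{(t)}}-e^{F^{(0)}}\bigr)
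=\tr\bigl((\nabla^{(t)}b)\,e^{F^{(t)}}\bigr)
=(d+H)\tr\bigl(b\,e^{F^{(t)}}\bigr).
\]
Divide by $2\pi\ii$, integrate over $t$ and take real parts.
\end{proof}

A module $L$ exists over every small closed ball. Hence \eqref{eq:transgression} also shows
that $(d+H)\ch(\E)=0$ over any base.

\subsection{Construction of the anomaly map}

The group $\widehat K^0(X,\hG^{-1})$ is generated by pairs $x=(\E,\rho)$ with
$\rho\in\Omega^{\mathrm{odd}}(X)/\im(d+H)$, subject to the following relations
\cite[Def.~4.8]{HL}:
\begin{enumerate}[label=(K\arabic*)]
\item isomorphic pairs are equal, and addition is given by direct sum;
\item $(\E,0)=0$ if $E^+=E^-$, with the same connection, and $T=1$;
\item $(\E_0,0)=(\E_1,\CS)$ if $\E_0$ and $\E_1$ are joined by a path of connections. Here the
path is viewed as a pair $\widetilde\E$ over $[0,1]\times X$, and
$\CS=\int_{[0,1]}\ch(\widetilde\E)$.
\end{enumerate}
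We let $\E$ range over all Fredholm pairs. The group of \cite{HL}, whose generators are super
$U_{\tr}$-modules, maps to this one, so the theorem below applies to it by composition. Since
$\ch(\widetilde\E)$ is $(d+H)$-closed, we have $(d+H)\CS=\ch(\E_1)-\ch(\E_0)$. Therefore
\[
R_K(x)=\ch(\E)-(d+H)\rho
\]
is a $(d+H)$-closed form depending only on the class of $x$.

\begin{thm}\label{thm:C}
There is a homomorphism
$\widehat\Phi_{\hG}\colon\widehat K^0(X,\hG^{-1})\to\hIO^{2k}(X,\hG)$,
$x\mapsto(\omega_x,h_x)$, with
\[
\omega_x=\bigl\{R_K(x)\otimes\hA e^\zeta\bigr\}^{(2k)},
\]
the component of total degree $2k$. If $f\colon M\to X$ is a closed geometric $(2k-1)$-chain
and $(V^+,V^-,\rho')$ is any finite rank representative of $f^*x$, then
\begin{equation}\label{eq:HL}
h_x[M,\phi]=\bar\eta(M,V^+)-\bar\eta(M,V^-)-\int_M\hA\,e^\kappa\rho'
-\langle\phi,\omega_x\rangle .
\end{equation}
\end{thm}

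Formula \eqref{eq:HL} is the definition of $h_x$ in \cite{HL}, so this is the map of Han and Li.
To construct it, let $\E$ be a Fredholm pair over a closed $(2k-1)$-chain $M$. Choose a
reduction by Lemma~\ref{lem:reduction}(a), and put
\[
\xi(M,\E)=\bar\eta(M,V^+)-\bar\eta(M,V^-)+\int_M\hA\,e^\kappa\sigma\ \in\ \RZ .
\]

\begin{lem}\label{lem:boundary}
The number $\xi(M,\E)$ does not depend on the reduction. If $\E$ is a Fredholm pair over a
geometric $2k$-chain $W$, constant along the collar, then
\begin{equation}\label{eq:boundary}
\xi(\partial W,\E)=\int_W\hA\,e^\kappa\,\ch(\E)\mod\Z .
\end{equation}
\end{lem}

\begin{proof}
Take a reduction over $W$ with $V^-=(S^*)^{\oplus m}$. Reparametrizing the collar coordinate in
$T$ and $s$ makes it constant near the boundary. Suppose that $\xi(\partial W,\E)$ is computed
by restricting this reduction, or any other one that is constant near the boundary. Then
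\eqref{eq:boundary} follows from \eqref{eq:APS}, \eqref{eq:transgression} and Stokes' theorem,
because $d(\hA\,e^\kappa\sigma)=\hA\,e^\kappa(d+H)\sigma$.

It remains to compare two reductions $(T_0,s_0)$ and $(T_1,s_1)$ over $M$. Enlarging $V^-$ by a
summand on which $s=0$ adds the same summand to $V^+$ and leaves $\sigma$ unchanged, so it does
not affect $\xi$. Pull $\E$ back to $[0,1]\times M$ and put $T_t=(1-t)T_0+tT_1$. By
Lemma~\ref{lem:reduction}(a), there is a reduction $(T_t,s')$ over the cylinder whose module
$V^-$ is pulled back from $M$. Then $T_t$ together with
\[
\bigl((1-t)s_0,\ \ ts_1,\ \ t(1-t)s'\bigr)
\]
is also a reduction. At the two ends it restricts to enlargements of the given reductions.
Reparametrize $t$ to make it constant near the ends, and apply the first paragraph. The integrand
in \eqref{eq:boundary} is pulled back from $M$, so the integral vanishes. The two values of $\xi$
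are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a closed geometric $(2k-1)$-chain $f\colon M\to X$. For a generator $(\E,\rho)$ over $M$, put
\[
e_M(\E,\rho)=\xi(M,\E)-\int_M\hA\,e^\kappa\rho .
\]
By Stokes' theorem, this depends only on $\rho$ modulo $\im(d+H)$. It respects (K1), because
reductions can be transported and added. It respects (K2), as the reduction $T=1$, $V^-=0$ shows.
For (K3), reparametrize the path to be constant near its ends, which does not change $\CS$. Then
\eqref{eq:boundary} on $[0,1]\times M$ gives
\[
\xi(M,\E_1)-\xi(M,\E_0)=\int_M\hA\,e^\kappa\,\CS ,
\]
as required. Thus $e_M$ is a homomorphism $\widehat K^0(M,f^*\hG^{-1})\to\RZ$.

For $x\in\widehat K^0(X,\hG^{-1})$, define
\[
h_x(M,\phi)=e_M(f^*x)-\langle\phi,\omega_x\rangle .
\]
The form $\omega_x$ is $D_H$-closed, because $(d+H)R_K(x)=0$ and
$\partial_\zeta e^\zeta=e^\zeta$. The function $h_x$ is additive in $x$ and in $(M,\phi)$, and it
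is invariant under isomorphisms of cycles. For a geometric $2k$-chain $f\colon W\to X$,
\eqref{eq:boundary} and Stokes' theorem give
\[
h_x(\partial W,0)=\int_W\hA\,e^\kappa f^*R_K(x)=\langle\cw(W),\omega_x\rangle
=h_x(\emptyset,-\cw(W))\mod\Z .
\]
Hence $h_x$ descends to $\hO_{2k-1}(X,\hG)$. By its definition,
$h_x(a(\phi))=\langle\phi,\omega_x\rangle$, so $(\omega_x,h_x)$ is a character.

Finally, a finite rank pair $(E^+,E^-)$ has the reduction $T=0$, $V^-=E^-$, $s=1$. For this
reduction $V^+=E^+$ and $\sigma=0$. Since $e_M(f^*x)$ can be evaluated on any representative of
$f^*x$, this gives \eqref{eq:HL}.
\end{proof}

Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, together with Proposition~\ref{prop:spinor},
prove Theorem~\ref{thm:main}.

\end{document}
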